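# Quasi-resonances of Einstein–Gauss–Bonnet–Proca black holes and the poles of the first Painlevé transcendent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how quasinormal modes of a massive scalar field become undamped on black holes with primary Proca hair. Earlier numerical work found such quasi-resonances for the two lowest modes only. We prove that, on the same background, every overtone becomes quasi-resonant once the multipole number $\ell$ is large enough. With $L^2=\ell(\ell+1)$, the critical masses have the form $\mu_n^2=m^2L^2+C_nL^{6/5}+C_n'L^{4/5}+O(L^{2/5})$. The constant $m$ is fixed by the marginally stable circular orbit, and $C_n>0$ and $C_n'$ by the real poles of the tritronquée solution of Painlevé I. The modes therefore outlive the potential peak: where it vanishes, their damping rate is of order $\ell^{-1/5}$. When the hair creates a high enough second peak, as it does for the echoing black holes, this law is replaced by a much denser family of quasi-resonances, which accumulate on the spectrum of the PT-symmetric cubic oscillator. The results apply to an explicit range of couplings in both branches of the metric, including the Schwarzschild limit.

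**Keywords:** black holes with primary hair; quasinormal modes; quasi-resonances; cubic oscillator; Painlevé I

## I. Introduction

The damping rate of a quasinormal mode (QNM) of a massive field can vanish at a finite value of the field mass $\mu$. These *quasi-resonances* were discovered numerically by Ohashi and Sakagami [1]. Konoplya and Zhidenko showed that they require $\omega<\mu$ [2]. Recent work has computed massive spectra and critical masses for low multipoles [3–5]. In Ref. [3] the damping was seen to vanish only after the effective potential has lost its peak, which is where expansions about the peak cease to apply.

The closest analytic result is due to Hod [6], who treated Reissner–Nordström black holes at large mass and multipole number with the barrier-top WKB formula. For Schwarzschild, the damping rate given by that formula tends to zero as $M\mu/\sqrt{\ell(\ell+1)}\to1/\sqrt{12}$. At this value the peak merges with the neighboring well at the innermost stable circular orbit (see also [7]). Three turning points then coalesce, so the formula cannot determine where, or whether, a mode reaches the real axis.

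For the Einstein–Gauss–Bonnet–Proca black holes of Charmousis, Fernandes and Hassaine [8], the problem was studied by Lütfüoğlu [9]. In the spectrum computed there, for one choice of couplings, the fundamental mode and first overtone become quasi-resonant and the higher overtones do not. That work also found massive-field echoes when the hair produces a second peak, extending the massless analysis of [10].

Here we solve the three-turning-point problem with error estimates. We prove that quasi-resonances exist for every overtone at large $\ell$, find their critical masses, and determine the effect of the second peak. We rely on two known results about the cubic oscillator: the spectral theorem of Grecchi and Martinez [11], and Masoero's description of the poles of the tritronquée solution [12]. The same transcendent governs the transition of a particle from inspiral to plunge [13, 14]. To our knowledge, it has not been connected with quasi-resonances before.

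Section II sets up the problem and verifies the geometric hypotheses. Section III develops the methods. Section IV contains the two main theorems, and Sec. V summarizes them and states their limits.

## II. The black hole metric and the wave equation

The line element is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with [8]

$$
f=1-\frac{2\alpha(M-Q)}{(\alpha+\beta)r}+\frac{r^2}{2(\alpha+\beta)}\left[1-\sqrt{1+\frac{8(\alpha Q+\beta M)}{r^3}-\frac{16\alpha\beta(M-Q)^2}{r^6}}\,\right].\tag{1}
$$

The rational branch is the limit $\beta\to-\alpha$. We consider regular non-extremal exteriors: $f$ is analytic on $[r_h,\infty)$ and positive for $r>r_h$, with $f(r_h)=0<f'(r_h)$.

In the tortoise coordinate, $dx=dr/f$, a massive test scalar obeys

$$
\Psi_{xx}=q\,\Psi,\qquad q=V-\omega^2,\qquad V=f\left(\mu^2+\frac{L^2}{r^2}+\frac{f'}{r}\right),\qquad L^2=\ell(\ell+1).\tag{2}
$$

**Geometric hypotheses.** For $\mu=mL$, the leading part of $V$ is $L^2U$, where $U=f\,(m^2+r^{-2})$ is the potential of timelike geodesics. Our theorems use only the following properties of $f$. The first concerns the outer region.

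**(O)** There are $r_0>r_h$, $m>0$ and $E$ such that $U-E$ has a triple zero at $r_0$, with $U'''(r_0)>0$. The function $f$ is holomorphic and nonzero on $\operatorname{Re}r\ge r_0$ and at infinity. The function $K=(U-E)/f^2$ takes no value in $[0,\infty)$ on the half-line $r_0+i(0,\infty)$, and $K=K_0-K_1/r+O(r^{-2})$ with $K_0,K_1>0$.

Thus $r_0$ is a marginally stable circular orbit, and $K_0=m^2-E$. In the inner region we distinguish two cases.

**(P)** *Direct plunge:* $U<E$ on $(r_h,r_0)$.

**(S)** *Second peak:* $U-E$ has exactly two zeros $r_1<r_2$ in $(r_h,r_0)$, both simple.

**Proposition.** *Let $c_j=[\beta+\alpha(Q/M)^j]/M^2$. If $|c_0|,|c_1|,|c_2|\le1$, the metric (1) satisfies (O).*

*Proof.* Set $M=1$ and $z=1/r$. In this proof primes denote $d/dz$. Write $f=1-2z+w$ with $w=2zy$. Squaring the root in (1) gives

$$
y=2z^3\,(c_2-2c_1y+c_0y^2),\qquad y(0)=0.\tag{3}
$$

The Taylor series of $y$ is majorized by the solution of $\hat y=2z^3(1+\hat y)^2$. Hence $w$ is majorized by

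$$
2z\sum_{j\ge1}\frac1{j+1}\binom{2j}{j}(2z^3)^j=4z^4+16z^7+80z^{10}+\cdots,
$$

which converges for $|z|<1/2$. On the disc $|z|\le0.21$ this gives

$$
|w|<0.0081,\quad |w'|<0.16,\quad |w''|<2.43,\quad |w'''|<28,\quad |w''''|<263.\tag{4}
$$

The root in (1) equals $1+4z^3(c_1-c_0y)$ and does not vanish on this disc.

The conditions $U'=U''=0$ are equivalent to

$$
T\equiv2zf'^2+ff'-zff''=0,\qquad m^2=-2zf/f'-z^2 .
$$

By (4),

$$
T(0.1)\le1.84\,(0.432-0.79)+0.1\cdot0.81\cdot2.43<0,
$$

$$
T(0.21)\ge1.84\,(0.7728-0.5881)-0.21\cdot0.5881\cdot2.43>0 .
$$

So $T$ has a zero $z_0\in(0.1,0.21)$. There $2f/|f'|>0.5>z_0$, and

$$
0<m^2\le\frac{2z_0(1.0081-2z_0)}{1.84}-z_0^2<0.1 .
$$

Put $E=U(z_0)$ and $H=(m^2+z^2)w$. Then $U-E=(z_0-z)^3G(z)$, where $G=2-H[z_0,z_0,z_0,z]$ and the bracket is a divided difference. By (4) and the Leibniz rule,

$$
|G-2|\le\tfrac16\sup|H'''|<1.35,\qquad |G'|\le\tfrac1{24}\sup|H''''|<4.8 .
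$$

In particular the zero is triple, with the required sign, and $K_0>0$.

Parametrize the half-line by $r=r_0(1+i\cot\varphi)$, $0<\varphi<\pi/2$. Then

$$
z=z_0\sin\varphi\,(\sin\varphi-i\cos\varphi),\qquad \arg(z_0-z)=\varphi .
$$

Since $G$ and $f$ are real for real $z$, and $\operatorname{Re}f'<0$,

$$
|\arg G|\le1.56\sin\varphi\cos\varphi,\qquad 0<\arg f\le\frac{2.16\cdot0.21\,\sin\varphi\cos\varphi}{0.99-0.42\sin^2\varphi}\le0.46\sin\varphi .
$$

Therefore $\arg K=3\varphi+\arg G-2\arg f$ lies between $\varphi/2$ and $3\pi/2+0.78<2\pi$. The lower bound, as $\varphi\to0$, also gives $K_1>0$. ∎

In the rational branch, the numerator of $U-E$ is a sextic in $r$, and $U-E$ is negative near both ends of $(r_h,r_0)$. It thus has either no zero or two zeros in that interval. So (P) or (S) holds, apart from the borderline case of a double zero. Both cases occur among the backgrounds of Ref. [9].

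- For $\alpha=-\beta\ge0$ and $|Q|\le M$, all Taylor coefficients of $y=2c_2z^3/(1+4c_1z^3)$ are nonpositive. Then $d^3U/dz^3\le-12$ on the whole exterior, which gives (P). This covers the background $r_h=1$, $Q=\alpha=-\beta=0.1$ used for the spectrum in [9]. It has $M\approx0.454$, $c_1\approx-0.38$ and $c_2\approx-0.46$.
- The echoing background of [9] has $\alpha=-\beta\approx-1.1M^2$ and $Q\approx0.6M$, so $c_1\approx0.44$ and $c_2\approx0.70$. At $r=0.7$ (with $M=1$) we have $U>f/r^2>0.11>m^2>E$. This is case (S).

In the square-root branch, (P) holds at least for small couplings at fixed $Q/M$, since $d^3U/dz^3$ then stays negative.

**Boundary conditions.** Let $\Psi_h\sim e^{-i\omega x}$ be the ingoing Frobenius solution at the horizon. At infinity a QNM behaves as $e^{i\Omega x}$, up to a power of $r$, where $\Omega=\sqrt{\omega^2-\mu^2}$. For $\operatorname{Re}\omega>0>\operatorname{Im}\omega$ one takes $\operatorname{Re}\Omega>0$ [9].

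The outgoing solution $\Psi_\infty$ is therefore the one that decays as $r\to r_0+i\infty$. An absolutely convergent Leaver series selects the same solution, because its sum is bounded in that direction.

Equivalently, $\Psi_\infty$ decays along the tilted ray

$$
\Gamma_\infty:\quad r=r_0+te^{i(\pi/2+\theta)},\qquad t>0,
$$

where $\theta>0$ is small and fixed. This definition continues $\Psi_\infty$ holomorphically across the segment $0<\omega<\mu$.

QNMs are the zeros of the Wronskian $W(\Psi_h,\Psi_\infty)$ with $\operatorname{Im}\omega<0$. A *quasi-resonance* is a point where such a zero reaches the segment. A zero that crosses the segment has $\operatorname{Re}\Omega<0$ and grows in space. It leaves the spectrum and does not signal an instability.

**Scaling.** Put $x=0$ at $r_0$, write $f_0=f(r_0)$, and define $A,B,b,d$ by

$$
U-E=Ax^3(1+bx+\cdots),\qquad f-f_0=Bx(1+d\,x+\cdots).\tag{5}
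$$

Here $A>0$ by (O), and $B>0$ follows from $U'(r_0)=0$. We introduce the small length $\eta=(AL^2)^{-1/5}$ and replace $(\mu,\omega)$ by $(a,\varepsilon)$:

$$
\mu^2=m^2L^2+\frac{a}{B\eta^3},\qquad \omega^2=f_0\left(\mu^2+\frac{L^2}{r_0^2}\right)+\frac{\varepsilon}{\eta^2}.\tag{6}
$$

Then, exactly,

$$
q=L^2(U-E)+\frac{a\,(f-f_0)}{B\eta^3}-\frac{\varepsilon}{\eta^2}+\frac{ff'}{r}.\tag{7}
$$

For small $x=\eta s$ and bounded $(a,\varepsilon)$,

$$
\eta^2q=s^3+as-\varepsilon+\eta\,(bs^4+ad\,s^2)+O\big(\eta^2(1+|s|^5)\big).\tag{8}
$$

## III. Methods for the calculation of quasinormal modes

**The cubic oscillator.** Consider

$$
\psi''=P\psi,\qquad P(s)=s^3+as-\varepsilon .\tag{9}
$$

In each sector $\Sigma_k=\{|\arg s-2\pi k/5|<\pi/5\}$ there is a decaying solution $\psi_k$, unique up to a factor. It can be chosen entire in $(s,a,\varepsilon)$, with constant nonzero Wronskians between adjacent solutions [15]. We normalize

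$$
\psi_{3}(-t)\sim t^{-3/4}e^{iS(t)},\quad \psi_{2}(-t)\sim t^{-3/4}e^{-iS(t)},\quad S(t)=\tfrac25t^{5/2}+at^{1/2}\quad(t\to+\infty),\tag{10}
$$

and

$$
\psi_1=\psi_3+\rho(a,\varepsilon)\,\psi_2 .
$$

The function $\rho$ is entire. The wave $\psi_3$ travels toward the horizon.

We use three published results.

**(R1)** [11, Theorems 2.1 and 2.2] For $|\arg\nu|<\pi$, the spectrum of $-\partial_\xi^2+\xi^2+i\sqrt\nu\,\xi^3$ consists of algebraically simple eigenvalues $\mathcal E_n(\nu)$, $n\ge0$, holomorphic in $\nu$. In closed subsectors, $\mathcal E_n=2n+1+O(\nu)$ at zero and $\mathcal E_n=O(|\nu|^{1/5})$ at infinity. Algebraic multiplicity equals the order of the zero of the corresponding Wronskian [11, Sec. 3].

**(R2)** [16] For $g\ge0$, the eigenvalues of $\mathcal H(g)=-\partial_\xi^2+i(\xi^3+g\xi)$ are positive and algebraically simple.

**(R3)** [12, Sec. 2] Let $Y$ be the tritronquée solution of $Y''=6Y^2-t$, defined by $Y\sim-\sqrt{t/6}$ for $|\arg t|<4\pi/5$. It is real on the real axis. At a pole $p$,

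$$
Y=(t-p)^{-2}+\tfrac p{10}(t-p)^2+\tfrac16(t-p)^3+h\,(t-p)^4+\cdots .
$$

A pair $(p,h)$ occurs in this way if and only if the equation $\psi''=(4\xi^3-2p\xi-28h)\psi$ has $\psi_1\propto\psi_3$ and $\psi_2\propto\psi_4$.

Translating $\xi$ by $-i\sqrt{g/3}$ and rescaling it by $(3g)^{-1/8}$ turns $\mathcal H(g)$ into the operator in (R1). For $|\arg g|<4\pi/5$ this rotates the contour by less than $\pi/10$, which preserves the boundary conditions. The eigenvalues of $\mathcal H(g)$ in this sector are therefore

$$
\lambda_n(g)=2(g/3)^{3/2}+(3g)^{1/4}\,\mathcal E_n\big((3g)^{-5/4}\big).\tag{11}
$$

They stay bounded as $g\to0$. By the simplicity in (R2), they extend holomorphically to $g=0$ and exhaust the spectrum there.

The substitution $s=-e^{3\pi i/10}\xi$ turns the condition $\rho=0$ into the eigenvalue problem for $\mathcal H(ae^{-3\pi i/5})$. For real $a\ne0$, the argument of $g$ is $2\pi/5$ or $-3\pi/5$, and both lie in the sector. Hence, for every real $a$, the zeros of $\rho(a,\cdot)$ are simple and are given by the analytic functions

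$$
\varepsilon_n(a)=e^{-3\pi i/5}\,\lambda_n\big(ae^{-3\pi i/5}\big).\tag{12}
$$

Equation (11) yields

$$
\varepsilon_n(a)=\begin{cases}2(|a|/3)^{3/2}-i(2n+1)(3|a|)^{1/4}+O(|a|^{-1}),&a\to-\infty,\\[2pt] 2i\,(a/3)^{3/2}+O(a^{1/4}),&a\to+\infty.\end{cases}\tag{13}
$$

The first line is the Schutz–Will formula [17] for the $n$th overtone of the barrier $s^3+as$. This is the sense in which we use the overtone number.

**Lemma 1.** *Each function $\operatorname{Im}\varepsilon_n(a)$ has exactly one real zero $a_n$. It satisfies $a_n>0$ and $\operatorname{Im}\varepsilon_n'(a_n)>0$. The relations*

$$
a_n=-2^{-1/5}p_n,\qquad \varepsilon_n(a_n)=7\cdot2^{6/5}h_n\tag{14}
$$

*define a bijection between the overtones $n\ge0$ and the real poles $p_n$ of $Y$, with Laurent coefficients $h_n$.*

*Proof.* Suppose $a$ and $\varepsilon=\varepsilon_n(a)$ are both real. The eigenfunction $\psi$ decays in $\Sigma_1$ and $\Sigma_3$. The function $\chi(s)=\overline{\psi(\bar s)}$ solves the same equation and decays in $\Sigma_4$ and $\Sigma_2$. Their Wronskian $W_0$ is nonzero, because the sectors are adjacent. Evaluation at $s=0$ shows that it is purely imaginary.

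Let $\gamma=e^{3\pi i/10}\mathbb R$, oriented from $\Sigma_3$ to $\Sigma_1$, and let $I_j=\int_\gamma s^j\psi^2ds$. Differentiating (9) in $a$ and integrating against $\psi$ gives $I_0\,\varepsilon_n'=I_1$.

Both $u=\psi^2$ and $v=\chi^2$ are annihilated by the skew-symmetric operator $\Lambda=\partial^3-4P\partial-2P'$. For any function $C$,

$$
v\,\Lambda C=\frac{d}{ds}[C,v],\qquad [C,v]\equiv C''v-C'v'+Cv''-4PCv,
$$

and $[u,v]=2W_0^2$. Direct calculation also gives

$$
(\Lambda_t+\Lambda_s)\frac1{t-s}=\frac{4\,(P(t)-P(s))}{(t-s)^2}-\frac{2\,(P'(t)+P'(s))}{t-s}=-2(t-s).
$$

Take $C(s)=\int_\gamma u(t)\,dt/(t-s)$. Integration by parts shows that $\Lambda C=-2(I_1-sI_0)$ away from $\gamma$.

Multiply this identity by $v$ and integrate along the conjugate line $\bar\gamma$. That line crosses $\gamma$ once, from left to right, and $C_{\rm left}-C_{\rm right}=2\pi i\,u$. Only the jump contributes, so

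$$
-2\,(I_1\bar I_0-I_0\bar I_1)=4\pi i\,W_0^2 .
$$

It follows that $I_0\neq0$ and

$$
\operatorname{Im}\varepsilon_n'(a)=\pi|W_0|^2/|I_0|^2>0 .\tag{15}
$$

Every zero of $\operatorname{Im}\varepsilon_n$ is thus an upward crossing, so there is at most one. Since $\operatorname{Im}\varepsilon_n(0)=-\lambda_n(0)\sin(3\pi/5)<0$, Eq. (13) shows that there is one, at positive $a$.

For real $(a,\varepsilon)$, the condition $\psi_1\propto\psi_3$ implies $\psi_4\propto\psi_2$ by conjugation. The substitution $s=4^{1/5}\xi$ and (R3) identify the real zeros of $\rho$ with the real poles of $Y$ through (14). Each such zero lies on exactly one branch $\varepsilon_n$, by simplicity. ∎

The identity behind (15) reflects the known symplectic structure of the monodromy map of the cubic oscillator [18].

**Reduction of the wave equation.** We use a comparison equation to absorb the $O(\eta)$ term in (8). Put

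$$
\sigma=s+\eta\left(\tfrac b7s^2+\sigma_0\right),\qquad \sigma_0=\tfrac a3\left(d-\tfrac{5b}7\right),
$$

$$
\hat a=a+\tfrac47\eta b\varepsilon,\qquad \hat\varepsilon=\varepsilon+\eta a\sigma_0 .\tag{16}
$$

The functions $\tilde\psi_k(s)=\sigma'^{-1/2}\psi_k(\sigma;\hat a,\hat\varepsilon)$ solve $\tilde\psi''=\tilde P\tilde\psi$, where

$$
\tilde P=\sigma'^2(\sigma^3+\hat a\sigma-\hat\varepsilon)+\tfrac34(\sigma''/\sigma')^2 .
$$

Expanding and comparing with (8), we find

$$
\tilde P-\eta^2q=O\big(\eta^2(1+|s|^5)\big),\qquad |s|\le\eta^{-1/2}.\tag{17}
$$

Define $\rho_\infty$ by requiring the value and derivative of $\Psi_\infty$ at $s=0$ to be proportional to those of $\tilde\psi_3+\rho_\infty\tilde\psi_2$. Define $\rho_h$ from $\Psi_h$ in the same way. The exact QNM condition is then $\rho_\infty=\rho_h$.

**Lemma 2.** *Assume (O). As $L\to\infty$, uniformly for $(a,\varepsilon)$ in compact subsets of $\mathbb C^2$,*

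$$
\rho_\infty=\rho(\hat a,\hat\varepsilon)+O(\eta^2).
$$

*In case (P), also $\rho_h=O(\eta^2)$. Both functions are holomorphic in $(a,\varepsilon)$.*

*Proof.* Call a path leaving $r_0$ *progressive* if, for one branch of the root, $|\arg(\sqrt{U-E}\,dx)|$ stays below a constant smaller than $\pi/2$.

*Step 1: a path to infinity.* On $\Gamma_\infty$ we have $(U-E)\,dx^2=-e^{2i\theta}K\,dt^2$. We need $\arg(e^{2i\theta}K)$ to stay away from $0$ modulo $2\pi$.

For small $t$ this argument is near $3\pi/2+5\theta$. For large $t$, the function $K$ is near $K_0$ and has positive imaginary part, uniformly in small $\theta$, because $K_1>0$. For intermediate $t$ the claim follows from (O) by continuity. So $\Gamma_\infty$ is progressive for small $\theta>0$, and it leaves $x=0$ inside $\Sigma_1$.

*Step 2: a path to the horizon.* In case (P), the function

$$
\zeta=\int_r^{r_0}\sqrt{E-U}\,\frac{dr}{f}
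$$

maps $(r_h,r_0)$ onto $(0,\infty)$. Its inverse is holomorphic in $\zeta^{2/5}$ near zero, and in $\exp[-f'(r_h)\zeta/\sqrt E]$ for large $\operatorname{Re}\zeta$. By compactness it extends to a thin sector around the positive axis.

Let $\Gamma_h$ be the image of the ray $\arg\zeta=\theta$. It is progressive and spirals into $r_h$. It leaves $x=0$ in the direction $\pi+2\theta/5$, inside $\Sigma_3$. For large $L$, the solution $\Psi_h$ decays along it and the other Frobenius solution grows.

*Step 3: decay along the paths.* On either path, beyond the point $|s|=R$, Eq. (7) gives

$$
q=L^2(U-E)\,[1+O(R^{-2})].
$$

For large fixed $R$, therefore, $\operatorname{Re}\int q^{1/2}dx$ increases along the path. By Olver's theorem [19, Ch. 6, Theorem 11.1], the decaying solution is

$$
q^{-1/4}e^{-\int q^{1/2}dx}(1+\Delta),\qquad |\Delta|,\ |q^{-1/2}\Delta_x|\le e^{\mathcal V}-1,\tag{18}
$$

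where $\mathcal V=\int|q^{-1/4}(q^{-1/4})_{xx}\,dx|$.

The integrand of $\mathcal V$ is $O(L^{-1}|x|^{-7/2})$ near $x=0$ and $O(L^{-1}|r|^{-3})$ at infinity. At the horizon it is $L^{-1}$ times an exponentially decaying function. Thus $\mathcal V=O(R^{-5/2})+O(L^{-1})$.

Fix $R$ large, and let $\phi(s)$ be the solution (18) normalized to unit Cauchy data at $|s|=R$. By (8), its Cauchy data at $s=0$ are bounded above and below, uniformly in $L$. Along the path, up to $|s|=\eta^{-1/2}$, it satisfies

$$
|\phi|+|\phi'|\le Ce^{-c|s|^{5/2}}
$$

with constants $C,c>0$. The same bound holds for $\tilde\psi_k$, where $k=1$ on $\Gamma_\infty$ and $k=3$ on $\Gamma_h$.

*Step 4: comparison.* Integrate

$$
\frac{d}{ds}W(\tilde\psi_k,\phi)=(\eta^2q-\tilde P)\,\tilde\psi_k\phi
$$

along this part of the path. The contribution of the far endpoint is exponentially small, and (17) gives $W(\tilde\psi_k,\phi)=O(\eta^2)$ at $s=0$. The two Cauchy vectors are therefore parallel up to $O(\eta^2)$.

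Since $\tilde\psi_1=\tilde\psi_3+\rho(\hat a,\hat\varepsilon)\tilde\psi_2$ and $|W(\tilde\psi_2,\tilde\psi_3)|=2$, both estimates follow. Holomorphy follows from that of $\Psi_h$ and $\Psi_\infty$ in the parameters. ∎

**Reflection from the second peak.** In case (S), define

$$
J_0=\int_{r_2}^{r_0}\sqrt{E-U}\,\frac{dr}{f},\qquad J_1=\int_{r_2}^{r_0}\frac{f_0-f}{2\sqrt{E-U}}\,\frac{dr}{f},
$$

$$
\Phi(a)=LJ_0+\frac{J_1\,a}{B\eta^3L}.\tag{19}
$$

Both integrals converge. Also $J_1>0$, because $U<E$ and $r<r_0$ imply $f<f_0$.

**Lemma 3.** *Assume (O) and (S). As $L\to\infty$, uniformly for bounded real $a$ and bounded complex $\varepsilon$,*

$$
\rho_h=-ie^{2i\Phi(a)}+o(1).
$$

*Proof.* Let $q_1$ be the sum of the first two terms in (7). It is real, with simple zeros $x_1<x_2$ close to those of $U-E$. The remainder $q-q_1$ is $O(L^{4/5})$.

We apply the Liouville–Green and Airy approximations with principal part $q_1$ [19, Chs. 6 and 11]. On compact intervals in $x<0$ their relative errors are $O(L^{-1/5})$. On the last stretch, up to $x=-R\eta$, the error is controlled by

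$$
\int\Big(|q-q_1|\,|q_1|^{-1/2}+|q_1|^{-1/4}\big|(|q_1|^{-1/4})_{xx}\big|\Big)dx=O(R^{-1/2}).
$$

At a fixed point to the left of $x_1$, we have $\Psi_{h,x}/\Psi_h=-i|q_1|^{1/2}(1+o(1))$. This follows from (18) on a spiral constructed as in Step 2 and started at that point.

At $x_1$ such a traveling wave has Ai and Bi coefficients of asymptotically equal modulus. It therefore grows through the barrier. At $x_2$ it is the Ai-type solution, up to an exponentially small admixture. Hence, at $x=-R\eta$,

$$
\Psi_h\propto|q_1|^{-1/4}\left[\cos\left(\int_{x_2}^x|q_1|^{1/2}dx-\frac\pi4\right)+O(R^{-1/2})+o(1)\right],
$$

with the corresponding formula for the derivative.

Expand the phase to first order in the second term of (7). The second-order remainder is $O\big(\eta^{-6}L^{-3}(R\eta)^{-3/2}\big)=O(R^{-3/2})$. This gives

$$
\int_{x_2}^{-R\eta}|q_1|^{1/2}dx=\Phi(a)-S(R)+O(R^{-3/2})+o(1).
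$$

By (10), the Cauchy data at $s=-R$ are proportional to those of

$$
\psi_3+\big[-ie^{2i\Phi}+O(R^{-1/2})+o(1)\big]\psi_2 .
$$

On $[-R,0]$ the wave equation converges uniformly to (9). Letting $L\to\infty$ and then $R\to\infty$ proves the claim. ∎

## IV. Quasi-resonances with and without a second peak

We begin with the direct plunge, which includes the background whose spectrum was computed in [9].

**Theorem 1.** *Assume (O) and (P). Fix $n\ge0$, and let the mass range over (6) with $a$ in a compact interval that contains $0$ and $a_n$ in its interior. For all sufficiently large $\ell$, the Wronskian has a simple zero $\omega_n(\mu)$, analytic in $\mu$, with $\varepsilon=\varepsilon_n(a)+O(\eta)$. It has the following properties.*

*(i) There is exactly one mass $\mu_n$ in this range at which $\omega_n$ is real. The mode is damped for $\mu<\mu_n$. At $\mu_n$ one has $0<\omega_n<\mu_n$ and $d\operatorname{Im}\omega_n/d\mu>0$.*

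*(ii) The critical mass and frequency are*

$$
\boxed{\;\mu_n^2=m^2L^2+\frac{|p_n|}{2^{1/5}B}\,(AL^2)^{3/5}-\frac{2^{16/5}\,b\,h_n}{B}\,(AL^2)^{2/5}+O(L^{2/5})\;}\tag{20}
$$

$$
\omega_n^2=f_0\left(\mu_n^2+\frac{L^2}{r_0^2}\right)+7\cdot2^{6/5}h_n\,(AL^2)^{2/5}+O(L^{2/5}).\tag{21}
$$

*(iii) At $\mu=mL$ the damping rate is*

$$
-\operatorname{Im}\omega_n=\frac{\sin(3\pi/5)\,\lambda_n(0)\,A^{2/5}}{2\sqrt E}\;L^{-1/5}\,\big[1+O(L^{-2/5})\big].\tag{22}
$$

*Conversely, for large $\ell$, every quasi-resonance in a given bounded region of $(a,\varepsilon)$ is one of these.*

*Proof.* By Lemma 2, the QNM condition is the holomorphic equation

$$
\rho(\hat a,\hat\varepsilon)+O(\eta^2)=0 .
$$

The zero $\varepsilon_n(a)$ of $\rho$ is simple in a complex neighborhood of the interval. By Rouché's theorem there is exactly one nearby root. It is holomorphic in $a$ and obeys

$$
\hat\varepsilon=\varepsilon_n(\hat a)+O(\eta^2).\tag{23}
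$$

By Cauchy's estimates, this root and its $a$-derivative converge to $\varepsilon_n$ and $\varepsilon_n'$. Lemma 1 then shows that its imaginary part has exactly one zero, with positive slope. For real $\mu$, Eq. (6) gives

$$
2\operatorname{Re}\omega\,\operatorname{Im}\omega=\eta^{-2}\operatorname{Im}\varepsilon,\qquad \omega^2/\mu^2\to E/m^2<1 .\tag{24}
$$

This proves (i).

At the crossing, $\hat a$ and $\hat\varepsilon$ are real. Equations (23) and (15) force $\hat a=a_n+O(\eta^2)$ and $\hat\varepsilon=\varepsilon_n(a_n)+O(\eta^2)$. Inverting (16) gives

$$
a=a_n-\tfrac47\eta b\,\varepsilon_n(a_n)+O(\eta^2),\qquad \varepsilon=\varepsilon_n(a_n)+O(\eta).
$$

Substituting into (6) and using (14) proves (ii). Part (iii) follows from (12) and (24) at $a=0$.

Finally, real roots in a bounded region can accumulate only at real zeros of $\rho$. There are finitely many of these in the region, each of the form $(a_n,\varepsilon_n(a_n))$. Near each of them the real root was just shown to be unique. ∎

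For any $N$, therefore, the first $N$ overtones all become quasi-resonant once $\ell$ is large. The restriction to the two lowest modes found in [9] does not extend to high multipoles.

By (7), the potential is strictly increasing near $r_0$ as soon as $\mu^2-m^2L^2$ exceeds a constant. Since $a_n>0$, each mode survives the disappearance of the peak over a mass interval that grows as $\ell^{1/5}$. The barrier-top threshold of [6] is the first term of (20), and the nonzero damping rate at that threshold is (22).

The lowest critical mass belongs to the real pole nearest the origin, for which [12, 20]

$$
p\approx-2.38417,\qquad h\approx-0.0621 .
$$

The same pole gives the Ori–Thorne plunge time, $6^{1/5}|p|\approx3.412$ [13].

For Schwarzschild with $M=1$, one has $U-E=(1-6/r)^3/108$ and

$$
m^2=\tfrac1{12},\qquad E=\tfrac2{27},\qquad A=\frac1{4\cdot3^9},\qquad B=\tfrac1{27},\qquad b=-\tfrac14 .
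$$

Equation (20) becomes

$$
M^2\mu_n^2=\frac{L^2}{12}+\frac{|p_n|}{2^{7/5}3^{12/5}}\,L^{6/5}+\frac{2^{2/5}h_n}{3^{3/5}}\,L^{4/5}+O(L^{2/5}).\tag{25}
$$

For the first pole, the displayed terms are $L^2/12+0.0647\,L^{6/5}-0.0424\,L^{4/5}$. The table compares the resulting values of $2M\mu$ with the approximate numerical values published in [3]. These multipoles are too low for the asymptotic error estimate to be informative, so the comparison is only a consistency check.

| $\ell$ | One term | Two terms | Three terms | Ref. [3] |
|---|---|---|---|---|
| 1 | 0.82 | 1.03 | 0.91 | $\simeq1.0$ |
| 2 | 1.41 | 1.66 | 1.55 | $\simeq1.6$ |

We now turn to case (S), which includes the echoing background of [9]. The inner peak reflects the wave almost completely, and the reflected phase varies rapidly with the mass.

**Theorem 2.** *Assume (O) and (S). Fix $j\ge0$ and a compact interval $I\subset(-\infty,0]$ of length $|I|>0$. As $\ell\to\infty$, there are at least*

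$$
\big(1+o(1)\big)\,\frac{J_1A^{3/5}\,|I|}{\pi B}\;L^{1/5}\tag{26}
$$

*quasi-resonances with $a\in I$ whose frequencies satisfy*

$$
\omega^2=f_0\left(\mu^2+\frac{L^2}{r_0^2}\right)-\big[\lambda_j(-a)+o(1)\big]\,(AL^2)^{2/5}.\tag{27}
$$

*Here $\lambda_j(-a)$ is the $j$th eigenvalue of the PT-symmetric operator $-\partial_\xi^2+i(\xi^3-a\xi)$.*

*Proof.* For real $a$, put $\rho^*(a,\varepsilon)=\overline{\rho(a,\bar\varepsilon)}$. By conjugation we may take $\psi_4=\psi_2+\rho^*\psi_3$, so that

$$
W(\psi_1,\psi_4)=(1-\rho\rho^*)\,W(\psi_3,\psi_2).
$$

Under $s=i\xi$, the condition $\psi_1\propto\psi_4$ becomes $\mathcal H(-a)\psi=-\varepsilon\psi$. By (R2), the function $1-\rho\rho^*$ has a simple zero at the real point $\varepsilon_*(a)=-\lambda_j(-a)$.

At that point, therefore, $|\rho|=1$, and $D(a)\equiv\partial_\varepsilon\log\rho$ has nonzero real part. Define the smooth phase

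$$
\Theta(a)=2\Phi(a)-\frac\pi2-\arg\rho\big(a,\varepsilon_*(a)\big).
$$

By (19),

$$
\Theta'(a)=\frac{2J_1A^{3/5}}{B}\,L^{1/5}+O(1).\tag{28}
$$

Fix a small $\tau_0>0$. For an integer $k$, consider the subinterval of $I$ on which $\tau=\Theta(a)-2\pi k$ runs from $-\tau_0$ to $\tau_0$. By Lemmas 2 and 3, the QNM condition near $\varepsilon_*$ reads

$$
\log\frac{\rho(a,\varepsilon)}{\rho(a,\varepsilon_*)}=i\tau+o(1),
$$

with an error that is uniform in $a$ and holomorphic in $\varepsilon$. Rouché's theorem gives a unique nearby root, continuous in $a$:

$$
\varepsilon=\varepsilon_*(a)+\frac{i\tau}{D(a)}+O(\tau^2)+o(1).
$$

Its imaginary part is

$$
\operatorname{Im}\varepsilon=\tau\,\frac{\operatorname{Re}D}{|D|^2}+O(\tau^2)+o(1),
$$

which has opposite signs at $\tau=\pm\tau_0$. A damped mode therefore reaches the real axis inside the subinterval. It does so at $\tau=o(1)$, which gives (27).

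The subintervals for different $k$ are disjoint, and (28) shows that their number is (26). ∎

The two cases differ sharply. With a direct plunge, a bounded region of $(a,\varepsilon)$ contains a bounded number of quasi-resonances, and none has $\mu\le mL$. With a second peak they occur already for $\mu\le mL$, and their number grows without bound with $\ell$.

## V. Conclusions

We have determined how massive scalar modes become undamped at large multipole number. The results hold for the Einstein–Gauss–Bonnet–Proca black holes of Sec. II, and for any metric of the same form that satisfies the stated hypotheses.

1. With a direct plunge, each overtone reaches the real axis exactly once in the transition region, and its damping rate vanishes linearly in the mass.
2. The critical masses are given by (20). They correspond one-to-one to the real poles of the tritronquée solution. To this order, the geometry enters only through four local constants at the marginally stable orbit.
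3. The modes outlive the potential peak. Their damping rate at the barrier-top threshold is of order $\ell^{-1/5}$, and their critical masses exceed that threshold by an amount of order $\ell^{1/5}$.
4. A second peak higher than the energy of the marginal orbit produces at least of order $\ell^{1/5}$ quasi-resonances along each level of the PT-symmetric cubic oscillator.

The theorems concern a test field, at fixed overtone or level as $\ell\to\infty$. They give no explicit lower bound on $\ell$ and do not decide the behavior of high overtones at low multipoles. Overtones are labeled by the barrier-top limit (13), and we have not followed them down to $\mu=0$. We have also not proved that the bijection $n\mapsto p_n$ preserves order, and none of the results requires it.
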